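\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Gm}{{\mathbb G}_m}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\OG}{\Omega_{\G}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\MGL}{{\mathrm{MGL}}}
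\newcommand{\red}{{\mathrm{red}}}
\newcommand{\veff}{{\mathrm{veff}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tcof}{\operatorname{tcof}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\re}[1]{\langle #1\rangle}

\begin{document}

\title[Eilenberg-Steenrod axioms and motivic spectra]{Eilenberg-Steenrod axioms, motivic spectra and algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\Gm$-stable cohomology theories on smooth pairs, in the axiomatic sense of Panin and Smirnov, are the same thing as the cohomological functors on compact motivic spectra. In particular, over a countable base every such theory is representable. We deduce that, over any field, $\MGL^{*,*}$ is the universal oriented ring cohomology theory and motivic cohomology is the universal Bloch-Ogus theory, with no assumption that the competing theories come from complexes or spectra. We also show that a natural multiplicative regulator on higher Chow groups is determined by its values on two classes of weight one.
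\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Cohomology theories for algebraic varieties have been approached in two ways. One may list their properties, as in the work of Bloch-Ogus \cite{BlochOgus}, Panin and Smirnov \cite{Panin}, and Levine \cite{Levine}. A theory is then a family of abelian groups with pull-back and boundary maps, subject to axioms such as localization, excision and homotopy invariance. Or one may start with an object of the motivic stable homotopy category $\SH(k)$ \cite{MorelVoev, Voevodsky}. Each motivic spectrum gives a theory of the first kind. To our knowledge, the passage in the other direction has always required additional data, namely a presheaf of complexes or spectra computing the groups. This is so for the cycle maps on higher Chow groups of Bloch \cite{Bloch} and Geisser-Levine \cite{GeisserLevine}, and for the representability theorems of Cisinski-D\'eglise \cite{CD} and D\'eglise-Mazzari \cite{DM}.

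The difference matters as soon as one asks for a universal theory. Levine \cite{Levine} maps the algebraic cobordism $\Omega_*$ of \cite{LevineMorel} to the $(2*,*)$-part of every oriented duality theory, and points out that $\Omega_*$ behaves like a piece of a universal such theory. His conjecture that $\Omega_*\cong\MGL'_{2*,*}$ in characteristic zero is now a theorem \cite{LevineComp, Hoyois}. However, the full theory $\MGL^{*,*}$ was known to be universal only among ring spectra \cite{PPR}, and the universal property of $\SH(k)$ itself concerns functors of $\infty$-categories \cite{Robalo}. The same gap affects the expectation, going back to Beilinson, that motivic cohomology is the universal Bloch-Ogus theory (see \cite{LevineSurvey}). Universal solutions of such axiom systems can be built formally \cite{BV}; the problem is to identify them.

Our main result is that the two approaches agree. Call a Panin-Smirnov theory {\em stable} if it is bi-graded and has a suspension isomorphism for $\Gm$; every oriented theory is stable. We prove (theorem~\ref{thm:Main}) that restriction to smooth pairs is an equivalence of categories
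\[
\{\text{cohomological functors on }\SH(k)^c\}\xrightarrow{\ \sim\ }\{\text{stable theories on smooth pairs}\}.
\]
Here $\SH(k)^c$ is the category of compact motivic spectra and $k$ is any noetherian ring of finite Krull dimension. For countable $k$, it follows that every stable theory is represented by a motivic spectrum. We also prove (theorem~\ref{thm:Operations}) that an operation defined only on smooth schemes extends to all compact spectra, provided that it commutes with the suspensions for $\Gm$ and for $\P^1$.

Over an arbitrary field, and with integral coefficients, this has the following consequences. The theory $\MGL^{*,*}$ is initial among all oriented ring cohomology theories (theorem~\ref{thm:MGL}); in the setting of \cite{Levine}, this makes $(\MGL'_{*,*},\MGL^{*,*})$ the initial oriented duality theory. Motivic cohomology is initial among the oriented theories with $A^{p,0}=0$ for $p<0$, and the resulting regulator
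\[
CH^q(M,2q-p)\to A^{p,q}(M)
\]
is the only natural ring homomorphism taking the expected values on the coordinate of $\Gm$ and on a point of $\P^1$ (theorem~\ref{thm:BlochOgus}).

In topology, the analog of our main theorem is elementary, because pairs of finite complexes admit mapping cones. Smooth pairs do not, and the theorem is in fact false without the stability axiom (remark~\ref{rem:Unstable}). Our substitute for the mapping cone is the deformation to the normal cone. To an arbitrary $n$-cube of smooth schemes we attach a deformation space, which can be replaced by a smooth affine scheme uniquely up to $\A^1$-homotopy. It contains the $n$-fold $\Gm$-suspension of the total cofiber of the cube as a stable summand. Undoing the suspension, we obtain the cohomology of a simplicial scheme from the cohomology of actual schemes. The closest earlier construction is that of Asok-Dubouloz-{\O}stv{\ae}r \cite{ADO}, who use deformation spaces as models of $\P^1$-suspensions, extending \cite{ADF}. Multiple deformation spaces of closed immersions appear in \cite{Rost, DubMay}, and our splitting is akin to the stable splitting of moment-angle complexes \cite{BBCG}.

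In the first section we give the axioms and state the two main theorems. In section~\ref{sec:Def} we construct the deformation spaces, and in section~\ref{sec:Simp} we apply them to simplicial schemes. The main theorems are proved in section~\ref{sec:Rep}. The last section treats algebraic cobordism and motivic cohomology.

\section{Stable cohomology theories}\label{sec:Axioms}
Let $k$ be a noetherian ring of finite Krull dimension, let $pt=\Spec k$, and let $\Sm/k$ be the category of smooth quasi-projective $k$-schemes. A {\em pair} $P=(M,U)$ consists of $M\in\Sm/k$ and an open subscheme $U$. A morphism $(M,U)\to(M',U')$ is a morphism $M\to M'$ taking $U$ into $U'$, and we identify $M$ with $(M,\emptyset)$.

\begin{definition}[\cite{Panin}]\label{def:Theory}
A {\em cohomology theory} $A$ is a sequence of contravariant functors $A^j$, $j\in\Z$, from pairs to abelian groups, with natural maps $\del:A^j(U)\to A^{j+1}(M,U)$, satisfying:
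\begin{enumerate}
\item {\em localization}: The sequence
\[
\ldots\to A^j(M,U)\to A^j(M)\to A^j(U)\xrightarrow{\del}A^{j+1}(M,U)\to\ldots
\]
is exact.
\item {\em excision}: If $f:M'\to M$ is \'etale and is an isomorphism over the reduced complement of $U$, then $f^*:A(M,U)\to A(M',f^{-1}(U))$ is an isomorphism.
\item {\em homotopy}: The pull-back $A(M)\to A(M\times\A^1)$ is an isomorphism.
\end{enumerate}
A morphism of theories is a natural transformation commuting with $\del$.
\end{definition}

We also write $A_Z(M)$ for $A(M,M\setminus Z)$. The axioms formally yield the exact sequence of a triple, the Mayer-Vietoris sequence, and invariance of $A(M,U)$ under pull-back to a torsor for a vector bundle on $M$ \cite[\S2]{Panin}. By Jouanolou's trick, each quasi-projective $k$-scheme has such a torsor which is affine. We call a morphism of pairs an {\em equivalence} if it induces an isomorphism in every cohomology theory.

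For pairs $P=(M,U)$ and $Q=(N,V)$, put $P\wedge Q=(M\times N,U\times N\cup M\times V)$. Then $A(-\wedge Q)$ is a cohomology theory, whose boundary map comes from excision and the triple $(M\times N,U\times N\cup M\times V,M\times V)$. With $T=(\A^1,\Gm)$, we have the theories
\[
\Omega_TA(P)=A(P\wedge T),\qquad \OG A(P)=\ker[A(P\times\Gm)\to A(P\times 1)].
\]

\begin{lem}\label{lem:Cyclic}
Let $A$ be a cohomology theory.
\begin{enumerate}
\item The boundary map $\del_T$ for the factor $T$ gives an isomorphism of theories $(-1)^j\del_T:\OG A^j\to\Omega_TA^{j+1}$.
\item The cyclic permutation of the factors of $\Gm^3$ acts trivially on $\OG^3A$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that the boundary maps for two different factors anti-commute. For $P,Q$ as above, put $W=U\times N\cup M\times V$. The composite of boundary maps
\[
A(U\times V)\to A(W,U\times V)=A(W,M\times V)\oplus A(W,U\times N)\to A(M\times N,W)
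\]
is $\del_P\del_Q+\del_Q\del_P$. It vanishes, since the second map factors through $A(W)$. Further factors can be absorbed in $A$.

In (1), the map is bijective by the exact sequence for $T$, which is split by the point $1$, and it commutes with boundary maps by what we just saw. For (2), we have the isomorphism $\del_1\del_2\del_3:\OG^3A^j\to\Omega_T^3A^{j+3}$. It commutes with the cyclic permutation, as $\del_2\del_3\del_1=\del_1\del_2\del_3$. On $(\A^3,\A^3\setminus0)$ this permutation is a product of elementary matrices, hence $\A^1$-homotopic to the identity.
\end{proof}

\begin{definition}\label{def:Stable}
A {\em stable theory} $A$ is a sequence of cohomology theories $A_q$, $q\in\Z$, with isomorphisms of theories $\sigma:A_q\to\OG A_{q+1}$. Morphisms are required to commute with $\sigma$. We put $A^{p,q}=A_q^{p-q}$.
\end{definition}

By lemma~\ref{lem:Cyclic}(1), one could equally well ask for suspension isomorphisms for $T$. The {\em $\P^1$-suspension} $\pi$ is the composite
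\[
A^{p,q}(M)\xrightarrow{\del_T\sigma}A^{p+2,q+1}(M\wedge T)\cong A_{M\times0}^{p+2,q+1}(M\times\P^1)\to A^{p+2,q+1}(M\times\P^1).
\]

Let $\SH_{S^1}(k)$ and $\SH(k)$ be the $S^1$-stable and $\P^1$-stable motivic homotopy categories, and let $\sK$ and $\SH(k)^c$ be their subcategories of compact objects. Colimits and cofibers are formed in the underlying $\infty$-categories. We omit $\Sigma^\infty$ from the notation, and write $\G$ for $(\Gm,1)$ and $M/U$ for the cofiber of $U_+\to M_+$. Recall that
\begin{equation}\label{eqn:Colim}
\SH(k)^c=\colim\big(\ldots\to\sK\xrightarrow{\wedge\G}\sK\xrightarrow{\wedge\G}\ldots\big),
\end{equation}
the $q$th copy of $\sK$ mapping by $E\mapsto E\wedge\G^{-q}$ (see \cite[\S5]{Voevodsky}, \cite{Robalo}).

A {\em cohomological functor} is a contravariant additive functor to abelian groups taking distinguished triangles to exact sequences. By \eqref{eqn:Colim}, a cohomological functor $H$ on $\SH(k)^c$ amounts to a sequence of cohomological functors $H_q=H(-\wedge\G^{-q})$ on $\sK$, with natural isomorphisms $H_q\cong H_{q+1}(-\wedge\G)$. It thus gives a stable theory $RH$, with
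\[
(RH)^j_q(M,U)=H_q(\Sigma^{-j}M/U).
\]
Our main results are:

\begin{thm}\label{thm:Main}
The functor $R$ is an equivalence from the category of cohomological functors on $\SH(k)^c$ to the category of stable theories.
\end{thm}

\begin{thm}\label{thm:Operations}
Let $A$, $A'$ be stable theories, and let $\phi:A^{p,q}(M)\to A^{\prime p,q}(M)$ be homomorphisms, natural in $M\in\Sm/k$, which commute with $\sigma$ and $\pi$. Then $\phi$ extends uniquely to a morphism of stable theories.
\end{thm}

\begin{cor}\label{cor:Rep}
If $k$ is countable, every stable theory is represented by an object of $\SH(k)$, and every morphism between represented theories is induced by a map of spectra.
\end{cor}

\begin{proof}
The corresponding statements for cohomological functors on $\SH(k)^c$ are the motivic form of Adams' representability theorem \cite[Theorem 1]{NS}.
\end{proof}

\begin{rem}\label{rem:Unstable}
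The analog of theorem~\ref{thm:Main} for $\sK$ and the theories of definition~\ref{def:Theory} is false. Let $k$ be a field and $E$ an ordinary spectrum. The presheaf $M\mapsto E^{\pi_0(M)}$ is homotopy invariant and satisfies Nisnevich descent. Its cohomology theory on pairs depends only on the groups $\pi_*E$, while the functor it represents on $\sK$ determines the $E$-cohomology of all finite spectra.
\end{rem}

\section{Deformation spaces}\label{sec:Def}
Let $I$ be a finite set. An {\em $I$-cube} $X$ is a contravariant functor $J\mapsto X_J$ from the subsets of $I$ to $\Sm/k$; a cube of pairs $(X,U)$ is defined in the same way. If $0\notin I$, an $(I\cup\{0\})$-cube is the same as a map of $I$-cubes $Y\to X$, where $Y_J$ is the value at $J\cup\{0\}$. We denote this cube by $[Y\to X]$.

Let $\sE_I$ be the category of smooth affine $k$-schemes $N$ with functions $(t_i)_{i\in I}$ such that, for each $J\subset I$, the map $t_J=(t_j)_{j\in J}:N\to\A^J$ is smooth along $N_J:=t_J^{-1}(0)$. Morphisms are morphisms over $\A^I$. Each object determines an $I$-cube $J\mapsto N_J$, and an affine scheme smooth over an object is again an object.

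\begin{definition}
The {\em deformation space} of an $I$-cube $X$ is the presheaf $DX$ on $\sE_I$ whose sections over $N$ are the maps of cubes $(x_J:N_J\to X_J)_{J\subset I}$. We write $\sE/X$ for the category of objects of $\sE_I$ with a map to $DX$.
\end{definition}

For a closed immersion $Y\to X$ of smooth schemes, $D[Y\to X]$ is the functor of points of the usual deformation to the normal cone. In general $DX$ is not a scheme, but we will see that it differs from one only by contractible choices.

\begin{definition}
A map $\sY\to\sX$ of presheaves of sets on $\sE_I$ is an {\em affine fibration} if, for each $N\to\sX$ with $N\in\sE_I$, the presheaf $\sY\times_\sX N$ on $\sE_I/N$ admits the structure of a presheaf of $\sO$-modules. A {\em chart} for $\sX$ is a finite composite of affine fibrations $M\to\sX$ with $M\in\sE_I$. A chart for a cube $X$ is a chart for $DX$.
\end{definition}

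Affine fibrations are stable under base change. Torsors for vector bundles are examples, since the objects of $\sE_I$ are affine.

\begin{prop}\label{prop:Chart}
Every cube has a chart.
\end{prop}

\begin{proof}
For a family $\sF$ of subsets of $I$, closed under passing to larger subsets, let $D_\sF$ be the presheaf of compatible families $(x_J)_{J\in\sF}$. If $\sF$ is empty, $D_\sF$ is represented by $\A^I$. Suppose that $M\to D_\sF$ is a chart, and let $J$ be maximal among the subsets not in $\sF$. By induction, it suffices to find a chart for
\[
\sY=M\times_{D_\sF}D_{\sF\cup\{J\}}.
\]

\noindent{\bf Step 1}: {\em The extension problem}.
Put $\tau=\prod_{i\notin J}t_i$. For $N\in\sE_I$, the function $\tau$ is a non-zero divisor on $N_J$; let $\del N_J\subset N_J$ be its zero scheme. Compatible maps from the $N_{J'}$, $J'\supsetneq J$, to a scheme glue uniquely to a map from $\del N_J$. Indeed, the $t_i$ vanishing at a point form a regular sequence there, so this follows by induction from the fact that the union of two closed subschemes is their push-out along their intersection.

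In particular we obtain $g:\del M_J\to X_J$. A section of $\sY$ over $N\to M$ is a map $N_J\to X_J$ which agrees with the pull-back of $g$ on $\del N_J$. Let $\mathcal I$ be the ideal of the graph of $g$ in $M_J\times X_J$, and let $W$ be the affine blow-up $\Spec\sO[\mathcal I/\tau]$ of $M_J\times X_J$. By its universal property \cite[\S2]{MRR}, $\sY$ is the presheaf
\[
i_*W:\ (N\to M)\mapsto\Hom_{M_J}(N_J,W).
\]
The scheme $W$ is quasi-projective, and it is smooth over $M_J$. Indeed, near the graph, $\mathcal I$ is generated by $\tau$ and a system of \'etale coordinates relative to $M_J$, so $W$ is locally the pull-back of $\tau\cdot:\A^d_{M_J}\to\A^d_{M_J}$ by an \'etale map.

\smallskip
\noindent{\bf Step 2}: {\em Reduction to a complete intersection}.
If $W'\to W$ is a torsor for a vector bundle, then $i_*W'\to i_*W$ is an affine fibration, because each $N_J$ is affine. We may therefore assume that $W$ is affine. Following Elkik \cite{Elkik}, we then pass to a vector bundle over $W$ so as to make $\Omega_{W/M_J}$ free. Embed $W$ in $\A^m_{M_J}$, with ideal $\mathfrak a$. The module $\mathfrak a/\mathfrak a^2$ is stably free, hence free after increasing $m$; let $f_1,\ldots,f_r\in\mathfrak a$ lift a basis. By Nakayama's lemma, there is a $b\in1+\mathfrak a$ with $b\mathfrak a\subset(f_1,\ldots,f_r)$. Adding a variable $z$ and the equation $zb=1$, we may assume that $W$ is defined by $f_1,\ldots,f_r$, and that their Jacobian matrix has rank $r$ along $W$.

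\smallskip
\noindent{\bf Step 3}: {\em The chart}.
Lift the $f_a$ to polynomials in $v=(v_1,\ldots,v_m)$ over $\sO(M)$, and let
\begin{equation}\label{eqn:Chart}
M'=\Big\{f_a(v)=\sum_{j\in J}t_jy_{aj},\ a=1,\ldots,r\Big\}\subset M\times\A^m\times\A^{r|J|}.
\end{equation}
This is smooth over $M$ by the Jacobian criterion: use the variables $v$ over $M_J$, and the variables $y_{aj}$ where $t_j\neq0$. Thus $M'$ is in $\sE_I$. The map $M'\to i_*W$ factors through the presheaf
\[
\sZ:\ (N\to M)\mapsto\{v\in\sO(N)^m\ |\ f_a(v)\in(t_J)\text{ for all }a\}.
\]
Both $M'\to\sZ$ and $\sZ\to i_*W$ are surjective on sections. Their fibers are torsors under the presheaves of modules $\ker(t_J:\sO^J\to\sO)^{\oplus r}$ and $(t_J)^{\oplus m}$, respectively. Hence both are affine fibrations.
\end{proof}

For example, for the cube $[pt\amalg pt\to pt]$, the chart \eqref{eqn:Chart} is the quadric $z(1-z)=ty$, an affine line bundle over $\P^1$.

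For a presheaf $\sX$ on $\sE_I$, put
\[
\re{\sX}=\colim_{N\to\sX}N_+\in\SH_{S^1}(k).
\]

\begin{lem}\label{lem:Chart}
Let $M\to\sX$ be a chart.
\begin{enumerate}
\item Let $F$ be a presheaf on $\sE_I/\sX$ which inverts the projections $N\times\A^1\to N$. Then $\lim_{N\to\sX}F(N)\to F(M)$ is bijective.
\item The map $M_+\to\re\sX$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
For an affine fibration $\sY\to\sX$, each $N\to\sX$ lifts to $\sY$, and any two lifts are joined by a linear homotopy $N\times\A^1\to\sY$ over $\sX$. Homotopies can be lifted as well. By induction, each $N\to\sX$ has a lift $f:N\to M$, unique up to a chain of homotopies over $\sX$. Thus $a\mapsto(f^*a)_N$ is inverse to the map in (1).

The functor $\re{-}$ extends to a colimit-preserving functor on presheaves of spaces, and it inverts all projections $\sZ\times\A^1\to\sZ$. For an affine fibration, $\sY\to\sX$ is the colimit of its base changes $\sY\times_\sX N\to N$. Each of these is an $\A^1$-homotopy equivalence, by scalar multiplication. This proves (2).
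\end{proof}

Let $(X,U)$ be a cube of pairs. For $N\in\sE/X$, the presheaf $N\times_{DX}DU$ is the functor of points of the open subscheme
\[
N_U=N\setminus\bigcup_Jx_J^{-1}(X_J\setminus U_J).
\]
For a cohomology theory $A$, we define
\[
\bar h(X,U;A)=\lim_{N\in\sE/X}A(N,N_U).
\]
If $M$ is a chart for $X$, this group is $A(M,M_U)$, by lemma~\ref{lem:Chart}. A Jouanolou torsor over $M_U$ is a chart for $U$, so $\bar h(U;A)=A(M_U)$. Hence $\bar h$ has boundary maps, and exact sequences for pairs and triples. These are natural and independent of $M$, since a map of cubes lifts to a map of charts.

For $i\in I$, let $e_i$ be the endofunctor of $\sE/X$ which replaces $t_i$ with the constant $1$ and forgets the $x_J$ with $i\in J$. It does not change the scheme $N$, and $N_U\subset(e_iN)_U$. The $e_i$ therefore induce commuting natural idempotents $e_i^*$ on $\bar h(X,U;A)$. They commute with the boundary maps, being induced on a chart by any lift $e_iM\to M$. We put
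\[
h(X,U;A)=\bigcap_{i\in I}\ker e_i^*.
\]
As this is a natural summand of $\bar h$, it also has exact sequences for pairs and triples.

\begin{lem}\label{lem:Degenerate}
Let $P=(X,U)$ be an $I$-cube of pairs.
\begin{enumerate}
\item There are natural isomorphisms, compatible with boundary maps and with the $e_i^*$ for $i\in I$,
\[
\bar h([\emptyset\to P];A)\cong\bar h(P\times\Gm;A)\cong\bar h(P;A(-\times\Gm)).
\]
They induce $h([\emptyset\to P];A)\cong h(P;\OG A)$.
\item For the identity map of $P$, we have $h([P\to P];A)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a chart for $X$. An object of $\sE/[\emptyset\to X]$ is an object of $\sE/X$ together with a unit $t_0$, and so is an object of $\sE/(X\times\Gm)$. Thus $M\times\Gm$ is a chart for both cubes, and the three groups in (1) are all $A((M,M_U)\times\Gm)$. Similarly, $M\times\A^1$ is a chart for $[X\to X]$. In both cases $e_0^*$ is the pull-back by $(m,t_0)\mapsto(m,1)$. In the second case this is the identity, by homotopy invariance.
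\end{proof}

\begin{lem}\label{lem:Purity}
Let $Y\to X$ be a map of $I$-cubes and $(Y,V)$ a cube of pairs. The functor $l:\sE/Y\to\sE/[Y\to X]$, $l(N)=N\times\A^1$, induces an isomorphism
\[
l^*:\bar h([Y\to X],[V\to X];A)\to\bar h(Y,V;\Omega_TA).
\]
\end{lem}

\begin{proof}
For $N\in\sE/[Y\to X]$, the divisor $r(N)=N_0=\{t_0=0\}$ is an object of $\sE/Y$, and $rl$ is the identity functor. Put $Z=N_0\setminus(N_0)_V$ and $F(N)=A_Z(N)$. The map in question is $l^*:\lim F\to\lim Fl$.

Let $N'=\{t_0=su\}\subset N\times\A^2$, with the functions $t_i$, $i\in I$, and $t_0'=u$. The projection takes $N'_J$ to $N_J$ for all $J\subset I\cup\{0\}$, so $N'$ is an object of $\sE/[Y\to X]$. The fibers over $s=1$ and $s=0$ give natural transformations
\[
N\to N'\leftarrow N_0\times\A^1=lr(N).
\]
The functor $F$ inverts both, by the usual argument for homotopy purity. Namely, the assertion only involves $(N,t_0,Z)$, and $N'$ is compatible with \'etale base change in $N$. By Mayer-Vietoris, we may assume that $t_0$ is the last coordinate of an \'etale map $N\to\A^{d+1}$. Then $N$ and $N_0\times\A^1$ have a common \'etale neighborhood of $N_0$ over $\A^1$, so by excision we may assume that $N=N_0\times\A^1$. In this case $N'=N_0\times\A^2$, and the assertion is homotopy invariance in $s$.

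We obtain an isomorphism $F\cong Flr$, which induces $r^*l^*$ on limits. Thus $r^*l^*$ is bijective. Since $l^*r^*$ is the identity of $\lim Fl$, the map $r^*$ is injective, hence bijective, and so is $l^*:\lim F\to\lim Fl$.
\end{proof}

\begin{lem}\label{lem:Levelwise}
A map of cubes of pairs which is an equivalence at each vertex induces isomorphisms on $\bar h(-;A)$ and $h(-;A)$.
\end{lem}

\begin{proof}
It suffices to treat $\bar h$. We use induction on $|I|$, for all $A$ at once. For $I=\emptyset$ we have $\bar h(-;A)=A$. Given a map $(Y,V)\to(X,U)$ of $I$-cubes of pairs, consider the triple
\[
[Y\to X]\supset[V\to X]\supset[V\to U].
\]
On a chart for the second cube, the complement of the open set defined by the third does not meet $\{t_0=0\}$. By excision, these two cubes have the same relative group as $([\emptyset\to X],[\emptyset\to U])$. Lemmas~\ref{lem:Degenerate} and~\ref{lem:Purity} thus give a natural long exact sequence
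\[
\to\bar h(Y,V;\Omega_TA)\to\bar h([Y\to X],[V\to U];A)\to\bar h(X,U;A(-\times\Gm))\to
\]
and we conclude by the five-lemma.
\end{proof}

We now compute the stable homotopy type of $DX$. Write $\re X$ for $\re{DX}$, and $\re{X,U}$ for the cofiber of $\re U\to\re X$. The $e_i$ are strictly natural in $X$, so they give commuting idempotent endomorphisms of the functor $X\mapsto\re X$. Let $X\mapsto\re X^\red$ be the image of $\prod_i(1-e_i)$, formed in the stable $\infty$-category of functors, and define $\re{X,U}^\red$ as a cofiber.

By lemma~\ref{lem:Chart}(2), we have maps $N/N_U\to\re{X,U}$ for $N\in\sE/X$, compatible with morphisms and with the $e_i$, and this map is an isomorphism if $N$ is a chart. Consequently, if $A$ is the theory given by a cohomological functor $H$ on $\sK$, then
\begin{equation}\label{eqn:Compare}
h^j(X,U;A)=H(\Sigma^{-j}\re{X,U}^\red),
\end{equation}
naturally and compatibly with boundary maps, and similarly for $\bar h$.

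The {\em total cofiber} $\tcof X$ is the cofiber of $\colim_{J\neq\emptyset}X_{J+}\to X_{\emptyset+}$.

\begin{prop}\label{prop:Type}
For $I$ an ordered set with $n$ elements, there is an equivalence
\[
\re X^\red\simeq\tcof X\wedge\G^{n}
\]
of functors from $I$-cubes to the $\infty$-category $\SH_{S^1}(k)$. It is compatible with multiplying $X$ by a smooth scheme. If $X_J=\emptyset$ for all $J\ne\emptyset$, it comes from the identification $DX=X_\emptyset\times\Gm^n$.
\end{prop}

\begin{proof}
The case $n=0$ is lemma~\ref{lem:Chart}(2). For a map of cubes $Y\to X$, the map
\[
\re{[Y\to Y],[\emptyset\to Y]}\to\re{[Y\to X],[\emptyset\to X]}
\]
induces an isomorphism in every represented theory, by lemma~\ref{lem:Purity} with $V=\emptyset$. It is therefore an equivalence. As in lemma~\ref{lem:Degenerate}, we have $\re{[Y\to Y]}^\red=0$, and the maps $(\mathrm{id},t_0):N\to N\times\Gm$ give a natural equivalence $\re{[\emptyset\to X]}^\red\simeq\re X^\red\wedge\G$. Hence $\re{[Y\to X]}^\red$ is naturally the cofiber of $\re Y^\red\wedge\G\to\re X^\red\wedge\G$. Since $\tcof[Y\to X]$ is the cofiber of $\tcof Y\to\tcof X$, we obtain the equivalence by induction. The last two assertions hold at each stage of this construction.
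\end{proof}

\section{Cohomology of simplicial schemes}\label{sec:Simp}
A {\em finite complex} is a simplicial object $X$ of $\Sm/k$ whose degeneracy maps are open and closed immersions, and such that $X_m$ is covered by the degeneracies for all $m$ greater than some $n$. We then say that $\dim X\le n$. If $M\subset X_m$ is the non-degenerate part, the skeleton $\sk_mX$ is obtained from $\sk_{m-1}X$ by attaching $M\times\Delta^m$ along $M\times\del\Delta^m$; here $\Delta^m$ is the simplicial $m$-simplex. Thus the finite complexes are exactly the finite cell complexes for the projective model structure on simplicial presheaves on the category of {\em connected} objects of $\Sm/k$.

A {\em finite pair} $(X,U)$ consists of a finite complex $X$ and an open simplicial subscheme $U$, which is then a finite complex as well. It has a cofiber $X/U\in\sK$. Examples are the pairs of section~\ref{sec:Axioms}, and the inclusions of cell subcomplexes.

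\begin{definition}
A {\em simplicial theory} $B$ is a sequence of contravariant functors $B^j$ on finite pairs, with natural boundary maps, which satisfies the localization axiom, inverts degree-wise equivalences, and inverts the projections $M\times\Delta^m\to M$ for $M\in\Sm/k$.
\end{definition}

For simplicial theories, the arguments from topology apply.

\begin{prop}\label{prop:Simplicial}
Sending $H$ to the theory $(X,U)\mapsto H(\Sigma^{-j}X/U)$ gives an equivalence from cohomological functors on $\sK$ to simplicial theories.
\end{prop}

\begin{proof}
Let $B$ be a simplicial theory. If $Y\subset X$ is a subcomplex and $Y\to Y'$ is a map of finite complexes, then $(X,Y)\to(X\cup_YY',Y')$ is a degree-wise equivalence. Thus $B$ has Mayer-Vietoris sequences for subcomplexes. By induction on the number of faces, $B(M)\cong B(M\times L)$ for each non-empty union $L$ of faces of $\Delta^m$ with a common vertex, in particular for a horn. Hence $B$ inverts the {\em horn extensions}, that is, the finite composites of push-outs of the maps $M\times\Lambda^m_i\to M\times\Delta^m$.

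For a pointed finite complex $X$, put $\tilde B(X)=B(X,pt)$. This functor identifies simplicially homotopic maps, as $X\to X\wedge\Delta^1_+$ is a horn extension. The small object argument gives a fibrant replacement of a finite complex $Y$ which is a filtered union of horn extensions $Y\to Y'$. So each morphism $X\to Y$ in the homotopy category of pointed presheaves is represented by a map $X\to Y'$, and two representatives become homotopic in a larger $Y'$. It follows, as in \cite[Chapter IV]{GZ}, that $\tilde B$ descends to the homotopy category of pointed finite complexes.

The triple $(CX,X,pt)$, with $CX$ the cone, gives natural suspension isomorphisms. These determine the boundary map for a subcomplex, through the Puppe sequence. A general finite pair $(X,U)$ receives a map from $(Z,U)$, with $Z$ the mapping cylinder of $U\to X$. This map induces an isomorphism on $B$, and $U$ is a subcomplex of $Z$. Thus $B$ is the restriction of a cohomological functor $H_0$ on the Spanier-Whitehead category $\sK_0$ of finite complexes, and morphisms of theories correspond to natural transformations.

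Now $\sK_0$ is the triangulated category generated by the $M_+$ in the homotopy category of presheaves of spectra. The quotient $\SH_{S^1}(k)$ of the latter is obtained by killing the cones of the maps in the excision and homotopy axioms. These cones lie in $\sK_0$, and $H_0$ vanishes on their shifts. By the localization theorem of Neeman and Thomason \cite[Theorem 2.1]{Neeman}, $\sK$ is the idempotent completion of the corresponding Verdier quotient of $\sK_0$. So $H_0$, and natural transformations between such functors, extend uniquely to $\sK$.
\end{proof}

For a finite complex $X$ and $n\ge0$, let $c_nX$ be the cube indexed by $[n]=\{0,\ldots,n\}$ whose value at $J\ne\emptyset$ is the value of $X$ on the ordered set $J$, and whose value at $\emptyset$ is $pt$. Note that $c_n\emptyset$ is not the empty cube. For a cohomology theory $A$, put
\[
S_nA(X,U)=h(c_nX,c_nU;A).
\]
The triple $(c_nX,c_nU,c_n\emptyset)$ gives $S_nA$ a localization sequence, and $S_nA$ inverts degree-wise equivalences by lemma~\ref{lem:Levelwise}. Lemma~\ref{lem:Degenerate}(1) provides maps
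\[
\rho:S_{n+1}A\to S_n\OG A,\qquad\kappa:\OG S_nA\xrightarrow{\ \sim\ }S_n\OG A,
\]
natural in $A$ and compatible with boundary maps. The first is induced by the inclusion $[\emptyset\to c_nX]\subset c_{n+1}X$, with $n+1$ as the distinguished index. The second is induced, for a finite pair $P$, by $c_nP\times\Gm\to c_n(P\times\Gm)$. This map is the identity except at the vertex $\emptyset$, where it is the equivalence $(\Gm,\Gm)\to(pt,pt)$.

\begin{lem}\label{lem:Stabilize}
For $m\le n$, the map $S_nA(M)\to S_nA(M\times\Delta^m)$ is an isomorphism. The map $\rho:S_{n+1}A\to S_n\OG A$ is an isomorphism on finite pairs of dimension $\le n$.
\end{lem}

\begin{proof}
Let $L_{n,m}$ be the simplicial complex with vertex set $[n]\times[m]$ whose simplices are the graphs of the order-preserving maps $J\to[m]$, $J\subset[n]$. We view each subcomplex $L$ as an $[n]$-cube of finite sets, whose value at $J$ is the set of simplices with domain $J$; the empty simplex is included. Then $L_{n,m}=c_n\Delta^m$.

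Call $L$ {\em acyclic} if $h(M\times L;A)=0$. A cone is acyclic by lemma~\ref{lem:Degenerate}(2), applied in the direction given by the apex. If $L$, $L'$ and $L\cap L'$ are acyclic, then so is $L\cup L'$, by lemma~\ref{lem:Levelwise}. We claim that $L_{a,b}$ is acyclic for $b\le a\le n$. Indeed, $L_{a,b}$ is the union of the cones
\[
C_i=(a,i)*L_{a-1,i},\qquad 0\le i\le b.
\]
For $i<b$, the cone $C_i$ meets $C_{i+1}\cup\ldots\cup C_b$ in $L_{a-1,i}$, and $i\le a-1$. The claim follows by induction on $a$.

The map $M\times(c_n\Delta^m,c_n\emptyset)\to(c_n(M\times\Delta^m),c_n\emptyset)$ is an equivalence at each vertex. For $m\le n$, the boundary map of its source thus gives an isomorphism
\begin{equation}\label{eqn:Cell}
\OG^{n+1}A^j(M)=h^j(M\times c_n\emptyset;A)\xrightarrow{\ \sim\ }S_nA^{j+1}(M\times\Delta^m).
\end{equation}
It is compatible with $\Delta^m\to\Delta^0$ and with $\rho$. This proves the first assertion, and the second for $M\times\Delta^m$. The second follows for all complexes by induction on the dimension, using the degree-wise equivalence $M\times(\Delta^m,\del\Delta^m)\to(\sk_mX,\sk_{m-1}X)$. It then follows for pairs by the five-lemma.
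\end{proof}

On a constant pair $(M,U)$, lemma~\ref{lem:Purity} gives $\bar h(c_0M,c_0U;A)=\Omega_TA(M,U)$, compatibly with boundary maps. Here $e_0^*=0$, since $(e_0N)_{c_0U}=N$. Thus $S_0A$ restricts to $\Omega_TA$. With $\rho$ and lemma~\ref{lem:Cyclic}(1), we obtain an isomorphism of theories on constant pairs
\[
\lambda:S_1A^{j+1}\xrightarrow{\ \sim\ }\Omega_T\OG A^{j+1}\cong\OG^2A^j.
\]

\begin{lem}\label{lem:Commute}
We have $\kappa\circ\OG\rho^2=\rho^2\circ\kappa$ as maps $\OG S_{n+2}A\to S_n\OG^3A$. On constant pairs, we have $\OG\lambda=\lambda\circ\kappa$.
\end{lem}

\begin{proof}
Let $M$ be a chart for $c_nX$. Both sides of the first identity evaluate a class on $M\times\Gm^3$. The three coordinates are $t_{n+1}$, $t_{n+2}$ and the coordinate $s$ of $X\times\Gm$. They occur in the order $(s,t_{n+1},t_{n+2})$ on the left and $(t_{n+1},t_{n+2},s)$ on the right, so lemma~\ref{lem:Cyclic}(2) applies. The two sides of the second identity differ in the same way, by the cyclic permutation of $(s,t_0,t_1)$.
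\end{proof}

Finally, we apply proposition~\ref{prop:Type} to these cubes.

\begin{lem}\label{lem:Retract}
On finite pairs of dimension $\le n$, there is a natural equivalence
\begin{equation}\label{eqn:Model}
\re{c_nX,c_nU}^\red\simeq\Sigma(X/U)\wedge\G^{n+1}.
\end{equation}
Each object of $\SH(k)^c$ is a summand of some $\Sigma^aM_+\wedge\G^b$, with $M$ smooth and affine.
\end{lem}

\begin{proof}
The natural map from $\colim_{\emptyset\ne J\subset[n]}X_J$ to the realization of $X$ is an equivalence if $\dim X\le n$. Indeed, both sides are compatible with attaching cells, and for $X=M\times\Delta^m$ the source is $M\times|L_{n,m}|$. The decomposition into cones used above shows that $|L_{n,m}|$ is contractible for $m\le n$. Now \eqref{eqn:Model} follows from proposition~\ref{prop:Type}.

If $X$ is pointed, take $U=pt$. Since $\re{c_npt}^\red=0$, the spectrum $\Sigma X\wedge\G^{n+1}$ is a summand of $M_+$, for $M$ a chart of $c_nX$. By \eqref{eqn:Colim}, each object of $\SH(k)^c$ is a summand of some $\Sigma^aX\wedge\G^b$.
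\end{proof}

\section{Representability}\label{sec:Rep}
We begin with the extension of natural transformations.

\begin{prop}\label{prop:Full}
Let $H$, $H'$ be cohomological functors on $\SH(k)^c$, and let $A=RH$, $A'=RH'$. Let $\phi_q:A_q\to A'_q$ be morphisms of cohomology theories which commute with $\sigma$ on smooth schemes. Then there is a unique natural transformation $H\to H'$ which induces $\phi$ on smooth schemes.
\end{prop}

\begin{proof}
The given maps define $\phi:H(E)\to H'(E)$ for $E=\Sigma^aM_+\wedge\G^b$. By lemma~\ref{lem:Retract}, it suffices to show that they commute with every morphism between two such objects. By \eqref{eqn:Colim}, this morphism is $\alpha\wedge\G^{-q}$ for some large $q$ and some $\alpha$ in $\sK$. Since $\phi$ commutes with $\sigma$, and $M_+\wedge\G^c$ is a summand of $(M\times\Gm^c)_+$, we are reduced to showing that $\phi_q$ commutes with each morphism
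\[
\alpha:\Sigma^aM_+\to\Sigma^{a'}M'_+
\]
in $\sK$.

For a finite pair of dimension $\le n$, the formulas \eqref{eqn:Compare} and \eqref{eqn:Model} give natural isomorphisms
\begin{equation}\label{eqn:Transport}
H_q(\Sigma^{-j}X/U)\cong H_{q+n+1}(\Sigma^{-j}X/U\wedge\G^{n+1})\cong S_nA^{j+1}_{q+n+1}(X,U).
\end{equation}
They commute with boundary maps, up to a sign which is the same for $H$ and $H'$. Transporting $S_n\phi_{q+n+1}$, we obtain maps
\[
\phi^{(n)}:H_q(\Sigma^{-j}X/U)\to H'_q(\Sigma^{-j}X/U),
\]
which are natural for maps of finite pairs of dimension $\le n$ and commute with boundary maps. For $(X,U)=(M,\emptyset)$, the isomorphism \eqref{eqn:Transport} is, up to sign, $\sigma^{n+1}$ followed by \eqref{eqn:Cell}. This follows from proposition~\ref{prop:Type}, applied to the inclusion $M\times c_n\emptyset\subset M\times c_npt$. Both maps commute with $\phi$, so $\phi^{(n)}=\phi_q$ on smooth schemes.

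By the description of $\sK$ in the proof of proposition~\ref{prop:Simplicial}, $\alpha$ is a finite composite of shifts of maps of pointed finite complexes, of the identifications $\Sigma^j(S^1\wedge X)\cong\Sigma^{j+1}X$, and of inverses of composites of such maps and their inverses. Choose $n$ greater than the dimensions of all the complexes which occur. Then $\phi^{(n)}$ commutes with the maps of the first kind by naturality. It commutes with those of the second kind because they are induced by the boundary map of $(CX,X,pt)$. Hence it commutes with $\alpha$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Main}]
{\bf Step 1}: {\em $R$ is fully faithful}.
For a pair $(M,U)$, let $W=U\times\A^1\cup M\times\Gm$. The restriction $A(M\times\A^1)\to A(W)$ is injective, as $W$ contains $M\times1$. Hence $\del:A(W)\to\Omega_TA(M,U)$ is surjective. By lemma~\ref{lem:Cyclic}(1), a morphism of stable theories is therefore determined by its values on smooth schemes. Now apply proposition~\ref{prop:Full}.

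\smallskip
\noindent{\bf Step 2}: {\em $R$ is essentially surjective}.
Let $A$ be a stable theory. For a finite pair $P$, put
\[
B^j_q(P)=\lim_{n\text{ odd}}S_nA^{j+1}_{q+n+1}(P),
\]
the transition maps being
\[
S_{n+2}A_{q+n+3}\xrightarrow{\ \rho^2\ }S_n\OG^2A_{q+n+3}\xrightarrow{\ (\sigma^2)^{-1}\ }S_nA_{q+n+1}.
\]
By lemma~\ref{lem:Stabilize}, the system is constant once $n$ exceeds the dimension of $P$, and $B_q$ is a simplicial theory. The isomorphisms
\[
\kappa^{-1}\circ S_n\sigma:S_nA_{q+n+1}\to\OG S_nA_{q+n+2}
\]
commute with the transition maps, by lemma~\ref{lem:Commute} and the naturality of $\rho$ and $\kappa$ in the theory. They thus define isomorphisms of simplicial theories $B_q\cong\OG B_{q+1}$.

By proposition~\ref{prop:Simplicial}, the $B_q$ come from cohomological functors $H_q$ on $\sK$, with isomorphisms $H_q\cong H_{q+1}(-\wedge\G)$. These form a cohomological functor $H$ on $\SH(k)^c$, and $RH$ is the restriction of $B$ to constant pairs. On constant pairs we have the isomorphisms of theories
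\[
B^j_q=S_1A^{j+1}_{q+2}\xrightarrow{\ \lambda\ }\OG^2A^j_{q+2}\xrightarrow{\ (\sigma^2)^{-1}\ }A^j_q.
\]
They commute with the suspensions by the second identity of lemma~\ref{lem:Commute}. So $RH\cong A$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Operations}]
Uniqueness was shown in Step 1 above. We may assume that $A=RH$ and $A'=RH'$. For $f:Y\to X$ in $\Sm/k$, let $C(f)$ be the cofiber of $Y_+\to X_+$. Proposition~\ref{prop:Type} gives
\begin{equation}\label{eqn:Cone}
H_q(\Sigma^{-j}C(f))\cong h^j([Y\to X];A_{q+1}).
\end{equation}
The right-hand side depends only on the presheaf $A^j_{q+1}$ on $\Sm/k$. So $\phi$ induces maps $\phi_f$ on the left-hand sides, natural for commutative squares. For $Y=\emptyset$ we recover $\phi$, since $\phi$ commutes with $\sigma$. In particular, we have extended $\phi$ to pairs.

We turn to the boundary maps. For a pair $(M,U)$, consider the maps of $1$-cubes
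\[
[U\to M]\to[U\amalg pt\to pt]\leftarrow[U\amalg U\to U],
\]
each of which is the identity on the first copy of $U$. We identify the last two cofibers with $\Sigma U_+$, by the connecting map followed by the projection to the first summand. The induced maps on cofibers are then the connecting map $M/U\to\Sigma U_+$ and the identity. Thus the extension commutes with $\del$ provided that $\phi_\nabla=\phi$ for each fold map $\nabla:U\amalg U\to U$.

The cube $\nabla$ is $U\times[pt\amalg pt\to pt]$, and the second factor has a chart which is an affine line bundle over $\P^1$. So \eqref{eqn:Cone} identifies $A^j_q(U)$ with the reduced part of $A_{q+1}^{j+1}(U\times\P^1)$, by means of a fixed equivalence $\P^1\simeq\Sigma\G$. The same is true of $\pi$. This identification is therefore $\pi\circ u$, for a fixed automorphism $u$ of the sphere spectrum, and $\phi_\nabla=\phi$ if $\phi$ commutes with $\pi u$.

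Define $\phi'$ on $A^j_q$ as $u^j\phi u^{-j}$. Then $\phi'$ is natural and commutes with $\sigma$ and with $\pi u$. By the above and proposition~\ref{prop:Full}, $\phi'$ is induced by a natural transformation $H\to H'$. In particular it commutes with $u$, so $\phi'=\phi$.
\end{proof}

\begin{cor}
Let $E,E'\in\SH(k)$, with $E$ a sequential colimit of compact objects. Each natural homomorphism $E^{*,*}(M)\to E^{\prime*,*}(M)$ on $\Sm/k$ which commutes with $\sigma$ and $\pi$ is induced by a map $E\to E'$.
\end{cor}

\begin{proof}
Write $E=\colim E_n$. The two theorems give an element of $\lim_n\Hom(E_n,E')$, which lifts to $\Hom(E,E')$.
\end{proof}

For example, let $k$ be a field and $\ell\ne\operatorname{char}k$ a prime. Then $H\Z/\ell$ has a countable cell structure \cite{Hoyois}, and its endomorphisms form the motivic Steenrod algebra \cite{HKO}. So every such operation on the mod $\ell$ higher Chow groups of smooth varieties lies in the Steenrod algebra. Compare the results of Riou \cite{Riou} for $K_0$, and of Vishik \cite{Vishik} for Chow groups and $\Omega^*$ in characteristic zero.

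\section{Algebraic cobordism and motivic cohomology}\label{sec:MGL}
In this section $k$ is a field. By an {\em oriented theory} we mean a bi-graded oriented ring cohomology theory in the sense of \cite[\S1]{Levine}. Thus each $A^{*,q}$ is a cohomology theory, and there is an associative, unital external product $A(P)\otimes A(Q)\to A(P\wedge Q)$. It is graded-commutative for the first degree, and $\del(a\times b)=\del a\times b$. For a vector bundle $E$ of rank $n$, write $Th(E)$ for the pair $(E,E\setminus0)$. The orientation amounts to natural, multiplicative Thom classes $th(E)\in A^{2n,n}(Th(E))$ which induce Thom isomorphisms. Morphisms preserve products, units and Thom classes. A $\Z/2$-graded theory is included by setting $A^{p,q}=A^{p\bmod2}$.

Let $\gamma\in A^{1,1}(\Gm)$ be the class which vanishes at $1$ and has $\del\gamma=th(\sO)$. Let $\xi=c_1(\sO(1))\in A^{2,1}(\P^1)$, which is the image of $th(\sO)$. Setting $\sigma(a)=a\times\gamma$, we have
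\begin{equation}\label{eqn:Susp}
\del_T\sigma(a)=(-1)^pa\times th(\sO),\qquad\pi(a)=(-1)^pa\times\xi
\end{equation}
for $a\in A^{p,q}$. Hence $\sigma$ makes $A$ a stable theory, and a morphism of oriented theories is a morphism of stable theories. If $A$ is represented by an oriented commutative ring spectrum, $\sigma$ is the usual suspension up to signs, which we absorb in the identification of $A^{p,q}$ with a group of maps.

Let $\phi:A'\to A$ be a morphism of the stable theories underlying two oriented theories, and put
\[
\beta(a,b)=\phi(a\times b)-\phi(a)\times\phi(b).
\]
For fixed $b\in A^{\prime p,q}(Q)$, the map $\beta(-,b)$ is a morphism of stable theories from $A'$ to $A^{*+p,*+q}(-\wedge Q)$, if we multiply the suspension of the latter by $(-1)^p$. By graded commutativity, the same holds for $\beta(a,-)$, after transposing the factors and inserting the usual sign.

\begin{thm}\label{thm:MGL}
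For each oriented theory $A$, there is a unique morphism of oriented theories
\[
\vartheta:\MGL^{*,*}\to A^{*,*}.
\]
On $\Sm/k$, it is the only natural homomorphism of bi-graded rings which preserves $\gamma$ and first Chern classes.
\end{thm}

\begin{proof}
Let $E_n$ be the tautological bundle on the Grassmannian of $n$-planes in $\A^{2n}$. Then $\MGL$ is the colimit of the compact spectra $Th(E_n)\wedge T^{-n}$, and the maps to $\MGL$ represent the Thom classes. Apply theorem~\ref{thm:Main} and the Yoneda lemma. We find that a morphism from $\MGL^{*,*}$ to any stable theory is determined by the images $\theta_n$ of the $th(E_n)$. These may be chosen freely, subject to the condition that $\theta_{n+1}$ restricts to $\del_T\sigma(\theta_n)$ on $Th(E_n\oplus\sO)$.

By \eqref{eqn:Susp}, the Thom classes of $A$ satisfy this condition. They define $\vartheta$, and no other choice is possible. By Jouanolou's trick and stability, $\vartheta$ preserves the Thom class of every bundle, including the unit. Hence $\beta(th(E_m),th(E_n))=0$ for all $m,n$. It follows that $\beta(-,th(E_n))=0$, and then that $\beta(a,-)=0$ for every $a$. So $\vartheta$ is multiplicative.

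A homomorphism as in the last assertion commutes with $\sigma$ and $\pi$, by \eqref{eqn:Susp}. It extends to a morphism of stable theories, by theorem~\ref{thm:Operations}, and preserves all Chern classes, by the projective bundle formula. Now $A(Th(E))$ embeds in $A(\P(E\oplus\sO))$, and $th(E)$ maps to the top Chern class of $E\otimes\sO(1)$ \cite[\S3]{Panin}. So the extension preserves Thom classes, and is equal to $\vartheta$.
\end{proof}

\begin{cor}
Suppose that $k$ admits resolution of singularities. Then $(\MGL'_{*,*},\MGL^{*,*})$ is the initial bi-graded oriented duality theory. For each such theory $(H,A)$, the classifying map $\vartheta_H:\Omega_*\to H_{2*,*}$ of \cite[\S4]{Levine} factors through $\MGL'_{2*,*}$.
\end{cor}

\begin{proof}
By \cite[\S3]{Levine}, the homology theory is recovered from $A$ as $H(X)=A_X(M)$, different embeddings $X\subset M$ being compared by projective push-forward. The push-forwards of \cite[\S1]{Levine} are built from pull-backs, Thom classes and the formal group law, so they commute with $\vartheta$. Thus $\vartheta$ extends uniquely to a morphism of duality theories. The last assertion holds because $\vartheta_H$ is defined by pushing forward products of first Chern classes.
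\end{proof}

We now turn to motivic cohomology $H^{p,q}(M,\Z)=CH^q(M,2q-p)$ \cite{VoevChow}, which is represented by $H\Z$.

\begin{definition}
A stable theory $A$ satisfies the {\em dimension axiom} if $A^{p,0}(M)=0$ for all $p<0$ and all $M\in\Sm/k$. A {\em Bloch-Ogus theory} is an oriented theory which satisfies the dimension axiom.
\end{definition}

The axioms for Bloch-Ogus theories vary in the literature. Ours include products and homotopy invariance, which are not required in \cite{BlochOgus}. We do not assume that $c_1$ is additive, as this follows from theorem~\ref{thm:BlochOgus}.

Let $\SH(k)^\veff$ be the category of very effective spectra, generated by the $M_+$ under sums, suspensions and extensions. Let $\sV$ be the class of compact spectra generated by the $M_+$ under suspensions and extensions.

\begin{lem}\label{lem:Veff}
\begin{enumerate}
\item Each map from a compact spectrum to a very effective one factors through an object of $\sV$.
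\item Let $E\to E'$ be a map with fiber in $\Sigma\SH(k)^\veff$, and let $A$ satisfy the dimension axiom. Then each morphism of stable theories $E^{*,*}\to A$ extends uniquely to $E^{\prime*,*}$.
\end{enumerate}
\end{lem}

\begin{proof}
The class of targets for which (1) holds contains the $M_+$ and is closed under sums and suspensions. Suppose it contains the ends of a cofiber sequence $E_1\to E\to E_2$, and let $g:K\to E$ be a map with $K$ compact. Factor $K\to E_2$ through $V_2\in\sV$. The map $V_2\to\Sigma E_1$ extends to the cone of $K\to V_2$, and this extension factors through some $\Sigma V_1$, with $V_1\in\sV$. The fiber $V$ of $V_2\to\Sigma V_1$ is in $\sV$, and we obtain maps $K\to V\to E$. Their composite differs from $g$ by a map through $E_1$. This proves (1).

For (2), write $A=RH$, so that $H(\Sigma^iV)=0$ for $V\in\sV$ and $i\ge1$. Let $F$ be the fiber. The arrow $F\to E$ is the filtered colimit of the arrows $F_\alpha\to E_\alpha$ between compact objects which map to it. By (1) and push-out, those with $F_\alpha\in\Sigma\sV$ are cofinal. For these, $H(E_\alpha/F_\alpha)=H(E_\alpha)$. By theorem~\ref{thm:Main}, the two groups of morphisms are $\lim H(E_\alpha/F_\alpha)$ and $\lim H(E_\alpha)$, so they agree.
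\end{proof}

Let $\mathbf 1$ be the sphere spectrum and $\eta:\G\to\mathbf1$ the Hopf map. Part (2) of the lemma applies to the maps
\[
\mathbf1/\eta\to H\Z,\qquad\MGL\to H\Z.
\]
To see this, we may assume by base change that $k$ is a prime field. The three spectra are effective; for $H\Z$ see \cite{LevineConiveau}. In weight zero, their negative homotopy sheaves vanish, and both maps are isomorphisms on $\pi_{0,0}=\Z$, by \cite{Morel} and \cite[\S3]{Hoyois}. Also $\pi_{1,0}H\Z=0$. So both fibers are effective and have $\pi_{i,0}=0$ for $i\le0$. Such spectra lie in $\Sigma\SH(k)^\veff$, by \cite[Proposition 4]{Bachmann}.

\begin{thm}\label{thm:BlochOgus}
Let $A$ be a stable theory satisfying the dimension axiom.
\begin{enumerate}
\item Each natural homomorphism $\sO(M)^\times\to A^{1,1}(M)$ extends uniquely to a morphism of stable theories $H^{*,*}(-,\Z)\to A^{*,*}$.
\item If $A$ is a Bloch-Ogus theory, there is a unique morphism of oriented theories
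\[
r:H^{*,*}(-,\Z)\to A^{*,*}.
\]
On $\Sm/k$, it is the only natural homomorphism of bi-graded rings which preserves $\gamma$ and $\xi$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $A=RH$. By lemma~\ref{lem:Veff}, the morphisms in (1) form the group
\[
H(\mathbf1/\eta)=\{a\in A^{0,0}(pt)\ |\ \eta^*a=0\},
\]
where $a$ is the image of $1$. The Hopf map is the component $\G\wedge\G\to\G$ of the multiplication $\mu$ of $\Gm$. So the condition says that $c=\sigma(a)\in A^{1,1}(\Gm)$ satisfies $\mu^*c=p_1^*c+p_2^*c$. Such classes are the same as natural homomorphisms $\sO^\times\to A^{1,1}$, proving (1).

For (2), lemma~\ref{lem:Veff} shows that the map $\vartheta$ of theorem~\ref{thm:MGL} extends uniquely to a morphism of stable theories $r$ on motivic cohomology. It preserves the unit and the Thom classes. Its defect $\beta(a,b)$ vanishes if $a$ and $b$ both come from $\MGL$. Let $E$ be $\MGL$ or $H\Z$, and suppose that $\beta(a,b)=0$ whenever $a$ comes from $\MGL$ and $b$ from $E$. We claim that $\beta(a,b)=0$ for all $a$, and all $b$ coming from $E$.

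For fixed $a$, theorem~\ref{thm:Main} extends $\beta(a,-)$ to a natural transformation on the functor $\Hom(-,E)$ on $\SH(k)^c$. As $E$ is very effective, it suffices by lemma~\ref{lem:Veff}(1) to treat a map $V\to E$ with $V\in\sV$. By lemma~\ref{lem:Retract}, $V$ is the image of an idempotent $e$ on some $\Sigma^{q-p}M'_+\wedge\G^{-q}$. The map is then a class $b\in E^{p,q}(M')$ with $e^*b=b$. By naturality, $\beta(a,b)$ is fixed by $e^*$ for every $a$. So $\beta(-,b)$ takes values in the summand of the stable theory $A^{*+p,*+q}(-\times M')$ cut out by $e$. In bi-degree $(j,0)$, the value of this summand on $M$ is $H(\Sigma^{-j}M_+\wedge V)$. Since $M_+\wedge V\in\sV$, the summand satisfies the dimension axiom. As $\beta(-,b)$ vanishes on $\MGL^{*,*}$, it vanishes by lemma~\ref{lem:Veff}(2), proving the claim.

Apply the claim with $E=\MGL$, exchange the two variables, and apply it with $E=H\Z$. This shows that $r$ is multiplicative.

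Finally, a natural ring homomorphism preserving $\gamma$ and $\xi$ commutes with $\sigma$ and $\pi$, by \eqref{eqn:Susp}. It extends to a morphism of stable theories, by theorem~\ref{thm:Operations}. This morphism takes $1$ to $1$, so it equals $r$ by the proof of (1).
\end{proof}

\end{document}
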